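\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bV{\mathbb{V}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}

\begin{document}
\title[Higher order systems without comparison problems]{Higher order systems with variably partially BMO coefficients: a proof without comparison problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K52, 35J58, 35R05}
\keywords{Higher order systems, partially BMO coefficients, Reifenberg flat domains, mollification.}

\begin{abstract}
A short proof is given of the theorem of Dong and Kim on the $L_p$-solvability of higher order parabolic and elliptic systems whose leading coefficients are, on each small cylinder, close in the mean to measurable functions of one spatial variable. One argument covers the whole space, a half space, and Reifenberg flat domains. No system with frozen coefficients is solved. Instead, an iterated mollifier splits the derivatives of the solution into a bounded part and a remainder, and the energy inequality shows that the remainder is small.
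\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem for the system
\begin{equation}\label{main}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha,
\qquad
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(a_{\alpha\beta}D^\beta u),
\end{equation}
and for its elliptic counterpart. Here $u$ takes values in $\bC^n$, and the $a_{\alpha\beta}$ are bounded complex $n\times n$ matrices satisfying \eqref{ell} below. Dong and Kim \cite{DK} proved that \eqref{main} is uniquely solvable in Sobolev spaces for every $p\in(1,\infty)$ if the leading coefficients are \emph{variably partially BMO}. This means that on each small cylinder they are close in the mean to measurable functions of one spatial variable, whose direction may change with the cylinder. The domain can be $\bR^d$, a half space, or a possibly unbounded Reifenberg flat domain. Our purpose is to prove all of these results by a simpler method.

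Let us first recall the existing methods. This class of coefficients is due to Krylov \cite{Kr09}. Second order problems in divergence form were treated in \cite{DK2} by the mean oscillation technique of \cite{Kr07}, and in \cite{BW,BRW,BPW} by the approximation technique of Caffarelli and Peral \cite{CP}. Both techniques appear in \cite{DK}, the first for the whole space and the half space and the second for Reifenberg flat domains. The later paper \cite{DK18} obtains weighted estimates on such domains from sharp functions, but it takes the unweighted theorem of \cite{DK} as an input. See \cite{Do} for a survey.

All the proofs we know compare $u$ with a solution of a model system whose coefficients depend on $x_1$ alone. They therefore need an interior and a boundary regularity theory for the model. In \cite{DK} this consists of $L_2$-estimates of all tangential and time derivatives, H\"older estimates derived from them by anisotropic embeddings, and Agmon's device to include $\lambda$. The comparison produces an error containing a power of $|D^mu|$ larger than two. The outcome is an a priori estimate for functions with small support, which is completed by a partition of unity, the method of continuity, and an approximation argument.

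None of these steps occurs here, and we use no sharp functions, maximal functions, singular integrals, or reverse H\"older inequalities. The idea is as follows. Let $G$ be the vector $(\sqrt\lambda u,D^mu)$ with the entry $D_1^mu$ replaced by the corresponding flux. Let $J$ be a mollifier at scale $\rho$ in the variables $(t,x_2,\ldots,x_d)$ only. On a unit cube, where $G$ has norm about one in $L_2$, we write
\begin{equation}\label{split}
G=\big(1-(1-J)^k\big)G+(1-J)^kG .
\end{equation}
The first term is bounded by $N\rho^{-\mu}$, with $\mu$ independent of $k$. This is a consequence of the divergence structure alone. In the second term, each factor $1-J$ gains a factor $\rho$ in the energy inequality. The commutator of $J$ with the coefficients does no harm, because the oscillation of the coefficients can always be paired with a mollified, hence bounded, function. Thus the squared $L_2$-norm of the second term is at most $N\rho^k$. If $k>\mu(p-2)$, a covering argument now shows that the $L_2$ solution belongs to $L_p$, which gives existence and the estimate together. We do not recover the H\"older estimates of \cite{DK} for the model system, since they are not needed.

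Several ingredients are borrowed. That the flux is more regular than the normal derivative is central to \cite{CKV,DK2,DK}, and the one-dimensional observation in the proof of Lemma \ref{bounded} is a variant of \cite[Lemma 4.3]{DK}. Cutting off near a rough boundary with the help of Hardy's inequality also comes from \cite{DK}; we use the classical logarithmic cutoff for this. The matrix $\Phi$ in \eqref{Phi} is familiar from Tartar's treatment of laminates \cite{Ta} and from \cite{AAM}. Iterating the energy inequality on differences is a standard tool in periodic homogenization \cite{MS,AKS}, and high powers of $1-J$, with $J$ a semigroup, are used in the Calder\'on--Zygmund theory of \cite{BK,Au}. The covering argument is that of Acerbi and Mingione \cite{AM}. What appears to be new is the use of \eqref{split} in place of a comparison problem.

The results are stated in Section \ref{sec2}, and Section \ref{sec3} collects three standard facts. The decomposition \eqref{split} is carried out in Section \ref{sec4}. The parabolic theorem is proved in Section \ref{sec5} and the elliptic one in Section \ref{sec6}.

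\section{Main results}\label{sec2}

We write $x=(x_1,x')\in\bR^d$ and denote the Hermitian product by $(\cdot,\cdot)$. Let $\Omega\subset\bR^d$ be open and $\Omega_T=(-\infty,T)\times\Omega$. The cylinders
$$
Q_r(t,x)=(t-r^{2m}/2,\,t+r^{2m}/2)\times B_r(x),\qquad Q_r=Q_r(0,0),
$$
are those of \cite{DK}, labelled by their centers. They are the balls of a metric for which Lebesgue measure is doubling. The average of $g$ over $Q$ is $(g)_Q$.

The coefficients are measurable on $\bR^{d+1}$. The lower-order ones are bounded by $K\ge1$. The leading ones are bounded by $\delta^{-1}$ and satisfy
\begin{equation}\label{ell}
\Re\sum_{|\alpha|=|\beta|=m}(a_{\alpha\beta}\xi_\beta,\xi_\alpha)\ge\delta\sum_{|\alpha|=m}|\xi_\alpha|^2,
\qquad \xi_\alpha\in\bC^n .
\end{equation}
Let $\bA$ be the set of families $\{\bar a_{\alpha\beta}\}_{|\alpha|=|\beta|=m}$ of measurable functions of one real variable with these two properties.

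\begin{assumption}[$\gamma$]\label{ass}
For some $R_0\in(0,\infty]$, the following holds for all $t\in\bR$ and all finite $r\in(0,R_0]$.

(i) If $B_{2r}(x)\subset\Omega$, there are a unit vector $e$ and $\{\bar a_{\alpha\beta}\}\in\bA$ such that
\begin{equation}\label{osc}
\max_{|\alpha|=|\beta|=m}\int_{Q_r(t,x)}|a_{\alpha\beta}(s,y)-\bar a_{\alpha\beta}(y\cdot e)|\,dy\,ds\le\gamma|Q_r| .
\end{equation}

(ii) If $x\in\partial\Omega$, there are such $e$ and $\{\bar a_{\alpha\beta}\}$ satisfying \eqref{osc} and also
$$
\{y\in B_r(x):(y-x)\cdot e>\gamma r\}\subset\Omega\cap B_r(x)\subset\{y:(y-x)\cdot e>-\gamma r\}.
$$
\end{assumption}

Let $\mathring W^m_p(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $W^m_p(\Omega)$, and let $W^{-m}_p(\Omega)$ be the dual of $\mathring W^m_{p'}(\Omega)$, where $p'=p/(p-1)$. The solution space is
$$
\mathring\cH^m_p((S,T)\times\Omega)=\big\{u\in L_p(S,T;\mathring W^m_p(\Omega)):u_t\in L_p(S,T;W^{-m}_p(\Omega))\big\}
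$$
with its natural norm. Reflection and mollification in $t$ show that smooth functions with compact support in $x$ are dense in it, so this is the space of \cite{DK}; compare \cite[\S1.1]{CKW}. Its elements are continuous in $t$ with values in $W^{-m}_p(\Omega)$. Equations are understood in the sense of distributions.

\begin{theorem}[Dong and Kim]\label{par}
Let $p\in(1,\infty)$, $T\in(-\infty,\infty]$, and $f_\alpha\in L_p(\Omega_T)$. There are $\gamma\in(0,1/20)$ and $N$, depending only on $d,n,m,p,\delta$, and $\lambda_0\ge0$, depending also on $K$ and $R_0$, such that Assumption \ref{ass} $(\gamma)$ implies the following.

\noindent(i) If $\lambda\ge\lambda_0$ and $u\in\mathring\cH^m_p(\Omega_T)$ solves \eqref{main} in $\Omega_T$, then
\begin{equation}\label{est}
\sum_{|\alpha|\le m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{L_p(\Omega_T)}
\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p(\Omega_T)} .
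\end{equation}

\noindent(ii) If $\lambda>\lambda_0$, then \eqref{main} has exactly one solution in $\mathring\cH^m_p(\Omega_T)$.

\noindent(iii) If $R_0=\infty$ and $\cL$ has no lower-order terms, then $\lambda_0=0$ is admissible.

\noindent(iv) If $\lambda=0$ and $0<T<\infty$, then \eqref{main} has exactly one solution in $\mathring\cH^m_p((0,T)\times\Omega)$ with $u(0,\cdot)=0$. Its norm is at most $N'\sum_\alpha\|f_\alpha\|_{L_p((0,T)\times\Omega)}$, where $N'=N'(d,n,m,p,\delta,K,R_0,T)$.
\end{theorem}

When the coefficients do not depend on $t$, we also consider
\begin{equation}\label{elleq}
\cL u+(-1)^m\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha\quad\text{in }\Omega .
\end{equation}

\begin{theorem}[Dong and Kim]\label{ellthm}
Let $p\in(1,\infty)$ and $f_\alpha\in L_p(\Omega)$. There are $\gamma$, $N$, $\lambda_0$, with the same dependence as in Theorem \ref{par}, such that Assumption \ref{ass} $(\gamma)$ implies the following.

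\noindent(i) If $\lambda\ge\lambda_0$, every solution $u\in\mathring W^m_p(\Omega)$ of \eqref{elleq} satisfies \eqref{est} with $\Omega$ in place of $\Omega_T$.

\noindent(ii) If $\lambda>\lambda_0$, then \eqref{elleq} has exactly one solution in $\mathring W^m_p(\Omega)$.

\noindent(iii) Suppose that $\lambda=0$, $|\Omega|<\infty$, and $\|v\|_{W^m_2(\Omega)}\le N_0\|\cL v\|_{W^{-m}_2(\Omega)}$ for all $v\in\mathring W^m_2(\Omega)$. Then \eqref{elleq} has exactly one solution in $\mathring W^m_p(\Omega)$. Its norm is at most $N'\sum_\alpha\|f_\alpha\|_{L_p(\Omega)}$, where $N'=N'(d,n,m,p,\delta,K,R_0,|\Omega|,N_0)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.2, 2.4, 8.2, and 8.6 of \cite{DK}. For $\Omega=\bR^d$, Assumption \ref{ass} (ii) and the boundary condition are void. For $\Omega=\{x_1>0\}$, it is assumed in \cite{DK} that \eqref{osc} holds at boundary points with $e\cdot e_1\ge\cos(\gamma/2)$. Then $|e-e_1|\le\gamma/2$, which gives the two inclusions. For Reifenberg flat domains, $\bar a_{\alpha\beta}$ is taken there to be the average of $a_{\alpha\beta}$ in the remaining variables, and this family lies in $\bA$ by convexity. Finally, coefficients depending only on $x_1$, in $\bR^d$ or in $\{x_1>0\}$, satisfy Assumption \ref{ass} with $R_0=\infty$.
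\end{remark}

\section{Some auxiliary results}\label{sec3}

Until the proof of Theorem \ref{par}, we assume that $\lambda>0$ and that $\cL$ has no lower-order terms. With $c_\alpha=(m!/\alpha!)^{1/2}$, set
$$
\cD u=\big(\sqrt\lambda\,u,\ (c_\alpha D^\alpha u)_{|\alpha|=m}\big),\qquad
\cD^*f=\sqrt\lambda\,f^0+(-1)^m\sum_{|\alpha|=m}c_\alpha D^\alpha f^\alpha ,
$$
where superscripts denote the components of a vector $f=(f^0,(f^\alpha)_{|\alpha|=m})$. Let $A$ be the block diagonal matrix with blocks $I_{n\times n}$ and $(c_\alpha^{-1}c_\beta^{-1}a_{\alpha\beta})$. Then $\cD^*A\cD=(-1)^m\cL+\lambda$ and, for some $\delta_1=\delta_1(d,n,m,\delta)>0$,
\begin{equation}\label{A}
\Re(A\xi,\xi)\ge\delta_1|\xi|^2,\qquad |A|\le\delta_1^{-1}.
\end{equation}
Thanks to the weights $c_\alpha$, an orthogonal change of $x$ acts on $\cD u$ by an orthogonal matrix, so it preserves \eqref{A}. We study the equation
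\begin{equation}\label{eq}
u_t+\cD^*A\cD u=\cD^*f .
\end{equation}
Let $\bV_p(T)$ be the space $L_p(-\infty,T;\mathring W^m_p(\Omega))$ with the norm $\|\cD u\|_{L_p}$, and let $\bV_p=\bV_p(\infty)$. Solutions and data are extended by zero outside $\Omega$, but the equation is used only inside $\Omega$. Unmarked integrals are over $\bR^{d+1}$.

The only solvability result we quote is the following.

\begin{lemma}\label{L2}
For $f\in L_2(\Omega_\infty)$, equation \eqref{eq} has a unique solution $u\in\bV_2$, and $\delta_1\|\cD u\|_{L_2}\le\|f\|_{L_2}$. If $f=0$ for $t<S$, then $u=0$ for $t<S$.
\end{lemma}

This is J.-L. Lions's theorem for coercive forms \cite[Ch.~3]{LM}. One passes from half lines $(S,\infty)$ to $\bR$ by the energy estimate.

Next is a local energy inequality. It involves no coefficients.

\begin{lemma}\label{energy}
Let $C\subset\bR^{d+1}$ be an open cube with edges parallel to the axes, $\zeta\in C_0^\infty(C)$ be real, and $\rho\in(0,1]$. Suppose that $\tau\in L_2(C)$, $w\in L_2(\bR;W^m_2(\bR^d))$, $\zeta w\in\bV_2$, and $w_t+\cD^*\tau=0$ in $C\cap\Omega_\infty$. Suppose also that $\tilde\zeta w\in\bV_2$ for all other $\tilde\zeta\in C_0^\infty(C)$. Then, with $N=N(d,m,C,\zeta)$,
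$$
\Re\int\zeta\,(\tau,\cD w)\le N\rho\int_C\big(|\tau|^2+|\cD w|^2+\rho^{-2m}|w|^2\big).
$$
\end{lemma}

\begin{proof}
After mollifying $w$ and $\tau$ in $t$, we may test the equation with $\zeta w$. This gives $\Re\int(\tau,\cD(\zeta w))=\frac12\int\zeta_t|w|^2$. By Leibniz's rule,
$$
\Re\int\zeta\,(\tau,\cD w)\le N\|w\|^2+N\|\tau\|\sum_{i<m}\|D^iw\|,
$$
with norms in $L_2(C)$. It remains to use the interpolation inequality
$\|D^iw\|\le N\rho^{m-i}(\|D^mw\|+\rho^{-m}\|w\|)$.
\end{proof}

The last lemma will identify the boundary values of our solutions.

\begin{lemma}\label{zero}
Let $p\in(1,\infty)$, and let Assumption \ref{ass} (ii) hold with $\gamma\le1/2$. If $g\in W^m_p(\bR^d)$ vanishes a.e.\ outside $\Omega$, then $g\in\mathring W^m_p(\Omega)$.
\end{lemma}

\begin{proof}
The derivatives of $g$ also vanish a.e.\ outside $\Omega$. For $y\in\partial\Omega$ and small $r$, the set $B_r(y)\setminus\Omega$ contains a ball of radius $r/4$. Hence Poincar\'e's inequality gives $\|D^ig\|_{L_p(B_r(y))}\le Nr^{m-i}\|D^mg\|_{L_p(B_r(y))}$ for $i\le m$. Let $\Gamma_r$ be the $r$-neighborhood of $\partial\Omega$. Summing over a maximal $r/2$-separated subset of $\partial\Omega$, we get
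$$
r^{i-m}\|D^ig\|_{L_p(\Gamma_{r/2})}\le N\|D^mg\|_{L_p(\Omega\cap\Gamma_r)}\to0\quad\text{as }r\to0 .
$$
Take a smooth $\theta_r$ equal to $0$ on $\Gamma_{r/4}$ and to $1$ outside $\Gamma_{r/2}$, with $|D^i\theta_r|\le Nr^{-i}$. Then $\theta_rg\in\mathring W^m_p(\Omega)$ and $\theta_rg\to g$ in $W^m_p(\Omega)$.
\end{proof}

\section{A local estimate}\label{sec4}

We write $C_s=(-s,s)^{d+1}$ and $\|g\|_{(s)}=\|g\|_{L_2(C_s)}$, and set $\mu=2m^2+3m+d$.

\begin{proposition}\label{local}
Let $k\ge1$ be an integer, $\ell=3k+3$, and $0<\rho\le1/(2k)$. There are $N=N(d,n,m,\delta,k)$ and $\eta=\eta(d,n,m,\delta,k,\rho)\in(0,1/4)$ with the following property. Let $f\in L_2(\Omega_\infty)$, let $u\in\bV_2$ solve \eqref{eq}, and let
\begin{equation}\label{norm}
\|\cD u\|_{(\ell)}\le1,\qquad\|f\|_{(\ell)}\le\eta .
\end{equation}
If $\lambda<\rho^{-2m}$, assume in addition that, for some $b<0$ and some $\bar A=\bar A(x_1)$ satisfying \eqref{A},
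\begin{equation}\label{flat}
\|A-\bar A\|_{(\ell)}\le\eta,\qquad
C_\ell\cap\{x_1\ge b+\eta\}\subset C_\ell\cap\Omega_\infty\subset\{x_1>b\}.
\end{equation}
Then
\begin{equation}\label{tail}
\int_{C_1\cap\{|\cD u|>N\rho^{-\mu}\}}|\cD u|^2\le N\rho^k .
\end{equation}
\end{proposition}

The interior case is included by taking $b=-2\ell$. What matters is that $\mu$ is independent of $k$ and that $N$ is independent of $\rho$.

In this section $N$ depends only on $d,n,m,\delta,k$. By $o(1)$ we denote a number, or a function, whose modulus, or $L_2$-norm on the indicated cube, is at most $N'/|\log\eta|$, where $N'$ may also depend on $\rho$. For each integer $s\ge1$ we fix $\zeta_s\in C_0^\infty(C_{s+1})$ such that $0\le\zeta_s\le1$, $\zeta_s=1$ on $C_s$, and $\zeta_s$ is a function of $x_1$ times a function of $(t,x')$. We put
\begin{equation}\label{flux}
Z=\cD u,\quad\sigma=AZ-f,\qquad\text{so that}\quad u_t+\cD^*\sigma=0\ \text{ in }\Omega_\infty .
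\end{equation}
In Subsections \ref{dec} and \ref{three} we assume \eqref{norm}, \eqref{flat}, and $\lambda<\rho^{-2m}$.

\subsection{The decomposition}\label{dec}
Let $\bar\alpha=me_1$, and let $\pi$ be the orthogonal projection onto the component with index $\bar\alpha$. Exchanging this component between $Z$ and $\sigma$, we obtain
$$
G=(1-\pi)Z+\pi\sigma,\qquad H=\pi Z+(1-\pi)\sigma .
$$
The matrix $1-\pi+\pi A$ is block triangular, with diagonal blocks $I$ and $A^{\bar\alpha\bar\alpha}$. By \eqref{A} its inverse is bounded by $N$. Define
\begin{equation}\label{Phi}
\Phi=\big(\pi+(1-\pi)A\big)(1-\pi+\pi A)^{-1},
\end{equation}
and define $\bar\Phi=\bar\Phi(x_1)$ from $\bar A$ in the same way. If $\xi=(1-\pi+\pi A)z$, then $\Re(\Phi\xi,\xi)=\Re(Az,z)$. Therefore
\begin{gather}
\Re(\Phi\xi,\xi)\ge N^{-1}|\xi|^2,\qquad|\Phi|\le N,\qquad|\Phi-\bar\Phi|\le N|A-\bar A|,\label{Phi1}\\
|H-\Phi G|\le N|f|,\qquad|Z|\le N(|G|+|f|).\label{Phi2}
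\end{gather}

Fix a real $\psi\in C_0^\infty((0,1))$ with $\int_0^1\psi\,dy=1$ and $\int_0^1y^i\psi\,dy=0$ for $1\le i<m$. For $1\le i\le d$, let
\begin{align*}
M_0g(t,x)&=\int_0^1g(t+\rho^{2m}y,x)\psi(y)\,dy,\\
M_ig(t,x)&=\int_0^1g(t,x+\rho ye_i)\psi(y)\,dy .
\end{align*}
Thus $M=M_1\cdots M_d$ mollifies in $x$, and $M'=M_0M_2\cdots M_d$ mollifies in $(t,x')$.

To preserve the boundary condition we switch $M'$ off near $x_1=b$. Fix a smooth $\theta:\bR\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let $\chi(x_1)=\theta(\log(x_1-b)/\log\eta)$ for $x_1>b$, and $\chi(x_1)=0$ otherwise. Then $\chi=0$ for $x_1\le b+\eta$, $\chi=1$ for $x_1\ge b+\sqrt\eta$, and for $x_1>b$
\begin{equation}\label{chi}
|D_1^i(\chi^\nu)|\le N|\log\eta|^{-1}(x_1-b)^{-i},\qquad1\le i\le m,\quad1\le\nu\le k .
\end{equation}
For $0\le j\le k$, set
$$
J=\chi M',\qquad S_j=(1-J)^j,\qquad P_j=1-S_j=\sum_{i<j}S_iJ .
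$$
These operators and their adjoints act separately on each hyperplane $x_1=\text{const}$. They commute with $\partial_t$ and with multiplication by matrix functions of $x_1$. Since $k\rho\le1/2$, they map $L_q(C_{s+1})$ to $L_q(C_s)$, $1\le q\le\infty$, with norm at most $N$.

We write $u_j=S_ju$, and similarly $Z_j$, $\sigma_j$, $G_j$, $H_j$. The pair $(G_j,H_j)$ arises from $(Z_j,\sigma_j)$ by exchanging one component. Hence $\Re(H_j,G_j)=\Re(\sigma_j,Z_j)$ and
$$
E_j(s):=\|Z_j\|_{(s)}^2+\|\sigma_j\|_{(s)}^2=\|G_j\|_{(s)}^2+\|H_j\|_{(s)}^2 .
$$
By \eqref{norm}, $E_0(\ell)\le N$ and $E_j(\ell-1)\le N$.

\subsection{Estimates of the two parts}\label{three}
In the next three lemmas, $j$ and $s$ are integers with $1\le j\le k$ and $1\le s\le\ell-5$, and $\zeta=\zeta_{s+1}$. We begin with the mollified part.

\begin{lemma}\label{bounded}
We have
$\|P_jG\|_{L_\infty(C_{\ell-2})}+\|P_j^*(\zeta G_j)\|_{L_\infty(\bR^{d+1})}\le N\rho^{-\mu}$.
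\end{lemma}

\begin{proof}
The interval $I=(\max\{-\ell,b+\eta\},\ell)$ has length between $1$ and $2\ell$. In $C_\ell\cap\{x_1\in I\}$ the components of $G$ satisfy
\begin{align*}
D_1^mG^0&=\sqrt\lambda\,Z^{\bar\alpha},\\
D_1G^\alpha&=c_\alpha D_i(D^{\alpha+e_1-e_i}u)\qquad\text{if }\alpha_i\ge1\text{ for some }i\ge2,\\
D_1^{2m}G^{\bar\alpha}&=(-1)^{m+1}\big(\partial_tZ^{\bar\alpha}+\sqrt\lambda\,D_1^m\sigma^0\big)-\sum_{\alpha\ne\bar\alpha}c_\alpha D_1^{m+\alpha_1}D_{x'}^{\alpha'}\sigma^\alpha .
\end{align*}
The last identity is the equation in \eqref{flux} differentiated $m$ times in $x_1$. In each line, fewer $x_1$-derivatives fall on $Z$ and $\sigma$ on the right than on $G$ on the left.

Let $\varphi=\varphi(t,x')\in C_0^\infty((-\ell,\ell)^d)$, and let $g(x_1)$ be any component of $\int_{\bR^d}G\varphi\,dx'\,dt$. Move the derivatives in $t$ and $x'$ onto $\varphi$ and recall that $\sqrt\lambda\le\rho^{-m}$. We find that, for some $\nu\le2m$,
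$$
g^{(\nu)}=\sum_{i<\nu}h_i^{(i)}\ \text{ in }I,\qquad
\|g\|_{L_2(I)}+\sum_{i<\nu}\|h_i\|_{L_2(I)}\le N\rho^{-m}\|\varphi\|_{C^m}.
$$
So $g$ is the sum of the $(\nu-i)$-fold integrals of the $h_i$ and a polynomial of degree less than $\nu$. The integrals are bounded by $N\|h_i\|_{L_2(I)}$, and the $L_2$ and $L_\infty$ norms of such polynomials on $I$ are equivalent. Hence
$$
\|g\|_{L_\infty(I)}\le N\rho^{-m}\|\varphi\|_{C^m}.
$$

The kernel of $M'$ has $C^m$-norm at most $N\rho^{-2m^2-2m-d+1}$, and $\chi=0$ for $x_1\le b+\eta$. Taking for $\varphi$ the translates of this kernel, we get $|JG|\le N\rho^{-\mu}$ a.e.\ in $C_{\ell-1}$. Taking the translates of the reflected kernel, multiplied by the $(t,x')$-factor of $\zeta$, we get $|J^*(\zeta G)|\le N\rho^{-\mu}$ a.e. The lemma follows, because
$$
P_jG=\sum_{i<j}S_iJG,\qquad
P_j^*(\zeta G_j)=\sum_{i<j}S_i^*J^*(\zeta G)-P_j^*(\zeta P_jG).
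$$
\end{proof}

The next lemma says that ellipticity survives the application of $S_j$. It is the only place where the closeness of $A$ to $\bar A$ is used.

\begin{lemma}\label{lower}
We have $E_j(s)\le N\,\Re\int\zeta\,(\sigma_j,Z_j)+o(1)$.
\end{lemma}

\begin{proof}
Let $R=(\Phi-\bar\Phi)G$. Since $P_j$ commutes with $\bar\Phi$,
$$
S_j(\Phi G)=\Phi G_j+(\Phi-\bar\Phi)P_jG-P_jR .
$$
We have $\|\Phi-\bar\Phi\|_{(\ell)}\le N\eta$, so $(\Phi-\bar\Phi)P_jG=o(1)$ in $C_{\ell-2}$ by Lemma \ref{bounded}. Together with \eqref{Phi2} this shows that, in $C_{\ell-2}$,
\begin{equation}\label{comm}
H_j=\Phi G_j-P_jR+o(1),\qquad R=(\Phi-\bar\Phi)G_j+o(1).
\end{equation}
These two relations give $\|H_j\|_{(s)}\le N\|G_j\|_{(s+1)}+o(1)$. Thus, by \eqref{Phi1},
$$
E_j(s)\le N\|G_j\|_{(s+1)}^2+o(1)\le N\,\Re\int\zeta\,(\Phi G_j,G_j)+o(1).
$$
By \eqref{comm}, we may replace $\Phi G_j$ with $H_j+P_jR$ in the last integral. The term with $H_j$ is the one in the statement. For the other term, note that $\|R\|_{L_1(C_\ell)}\le N\eta$ by the Cauchy--Schwarz inequality, and that $P_j^*(\zeta G_j)$ is supported in $C_\ell$. Lemma \ref{bounded} then yields
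$$
\Big|\int\zeta\,(P_jR,G_j)\Big|=\Big|\int\big(R,P_j^*(\zeta G_j)\big)\Big|\le N\eta\rho^{-\mu}=o(1).
$$
\end{proof}

We now bound the same integral from above.

\begin{lemma}\label{upper}
We have $\Re\int\zeta\,(\sigma_j,Z_j)\le N\rho\,E_{j-1}(s+3)+o(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $u_j$.}
Let $\Sigma=C_{\ell-1}\cap\{b<x_1<b+\sqrt\eta\}$. If $\Sigma$ is not empty, then $b>-\ell$. So, for any $g\in L_2(\bR;W^m_2(\bR^d))$ vanishing in $C_\ell\cap\{x_1<b\}$, Hardy's inequality in $x_1$ gives
\begin{equation}\label{hardy}
\|(x_1-b)^{-i}D^{m-i}g\|_{L_2(\Sigma)}\le N\|D^mg\|_{(\ell)},\qquad1\le i\le m .
\end{equation}
The operator $P_j$ is a linear combination of the $(M')^\nu\chi^\nu$, $1\le\nu\le j$, and $M'$ commutes with $\cD$ and $\chi$. Hence Leibniz's rule, \eqref{chi}, and \eqref{hardy} imply the commutator bound
\begin{equation}\label{DS}
\|[\cD,S_j]g\|_{(\ell-2)}+\|[\cD,S_j^*]g\|_{(\ell-2)}\le N|\log\eta|^{-1}\|\cD g\|_{(\ell)} .
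\end{equation}
In particular, $\cD u_j=Z_j+o(1)$ in $C_{s+2}$.

Let $\phi\in C_0^\infty(C_{s+2}\cap\Omega_\infty)$. The support of $P_j^*\phi$ is a compact subset of $C_{\ell-2}\cap\{x_1\ge b+\eta\}$, so $S_j^*\phi\in C_0^\infty(C_{\ell-2}\cap\Omega_\infty)$ by \eqref{flat}. For the same reason $\tilde\zeta u_j\in\bV_2$ for all $\tilde\zeta\in C_0^\infty(C_{s+2})$. Testing \eqref{flux} with $S_j^*\phi$, we get
$$
\int(u_j,\phi_t)=\int(\sigma_j,\cD\phi)+\int(\sigma,[\cD,S_j^*]\phi).
$$
By \eqref{DS} and the Riesz representation theorem, the last integral equals $\int(h,\cD\phi)$ for some $h=o(1)$ independent of $\phi$. Thus $\partial_tu_j+\cD^*(\sigma_j+h)=0$ in $C_{s+2}\cap\Omega_\infty$, and Lemma \ref{energy} gives
$$
\Re\int\zeta\,(\sigma_j,Z_j)\le N\rho\big(E_j(s+2)+\rho^{-2m}\|u_j\|_{(s+2)}^2\big)+o(1).
$$
As $S_j=(1-J)S_{j-1}$, we have $E_j(s+2)\le NE_{j-1}(s+3)$. It remains to prove
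\begin{equation}\label{poincare}
\|u_j\|_{(s+2)}^2\le N\rho^{2m}E_{j-1}(s+3)+o(1).
\end{equation}

\emph{Step 2: proof of \eqref{poincare}.}
The $L_2$-norm of $u_j$ over $C_{s+2}\cap\{x_1<b+\sqrt\eta\}$ is at most $N\|u\|_{L_2(\Sigma)}\le N\eta^{m/2}$, by \eqref{hardy} with $i=m$.

In $O=\{x_1>b+\sqrt\eta\}$ we have $\chi=1$. Therefore $w=u_{j-1}$ satisfies $\cD w=Z_{j-1}$ and $w_t=-\cD^*\sigma_{j-1}$ in $C_{s+3}\cap O$, without error terms. Since $M'M_1=M_0M$, we have in $O$
$$
u_j=(1-M')w=(1-M)w-M'(1-M_1)w+(1-M_0)Mw .
$$
We estimate these terms in $L_2(C_{s+2}\cap O)$. Only values of $w$ in $C_{s+3}\cap O$ enter, because $\psi$ is supported in $(0,1)$. By Taylor's formula and the moment conditions, $(1-M_i)w$ is $\rho^m$ times an integral of translates of $D_i^mw$ against a fixed bounded weight on $(0,1)$. As $1-M=\sum_iM_1\cdots M_{i-1}(1-M_i)$, the first two terms have norms at most $N\rho^m\|Z_{j-1}\|_{(s+3)}$. Likewise, the third term is $\rho^{2m}$ times such an integral of translates of
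$$
\partial_tMw=-\cD^*M\sigma_{j-1}.
$$
The kernel of $\cD^*M$ has $L_1$-norm at most $N(\sqrt\lambda+\rho^{-m})\le N\rho^{-m}$. So the third term has norm at most $N\rho^m\|\sigma_{j-1}\|_{(s+3)}$, and \eqref{poincare} follows.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
\emph{Case 1: $\lambda<\rho^{-2m}$.} Lemmas \ref{lower} and \ref{upper} give
$$
E_j(s)\le N\rho\,E_{j-1}(s+3)+o(1).
$$
We apply this with $(j,s)=(k,1),(k-1,4),\ldots,(1,3k-2)$ and obtain $\|G_k\|_{(1)}^2\le E_k(1)\le N\rho^k+o(1)$. Since $G=P_kG+G_k$, Lemma \ref{bounded} and \eqref{Phi2} show that
$$
|Z|\le N_1\rho^{-\mu}+N_1(|G_k|+|f|)\quad\text{in }C_1 .
$$
Where $|Z|>2N_1\rho^{-\mu}$, we therefore have $|Z|\le2N_1(|G_k|+|f|)$. This proves \eqref{tail} once $\eta$ is small enough.

\emph{Case 2: $\lambda\ge\rho^{-2m}$.} Now $\rho^{-m}|u|\le|Z|$. By \eqref{A} and Lemma \ref{energy}, applied to $u$, $\sigma$, and $\zeta_s$,
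$$
\|Z\|_{(s)}^2\le N\rho\|Z\|_{(s+1)}^2+N\eta,\qquad s=1,\ldots,k .
$$
Hence $\|Z\|_{(1)}^2\le N\rho^k+N\eta$, and \eqref{tail} holds if $\eta\le\rho^k$. \qed

\section{Proof of Theorem \ref{par}}\label{sec5}

We first show that the $L_2$ solution inherits the integrability of the data.

\begin{proposition}\label{global}
Let $p\in(2,\infty)$. There are $\gamma\in(0,1/20)$, $N_*$, and $N$, depending only on $d,n,m,p,\delta$, such that the following holds under Assumption \ref{ass} $(\gamma)$. If $\lambda>0$, $\lambda R_0^{2m}\ge N_*$, and $f\in L_2(\Omega_\infty)\cap L_p(\Omega_\infty)$, then the solution $u\in\bV_2$ of \eqref{eq} satisfies
\begin{equation}\label{Lp}
\|\cD u\|_{L_p}\le N\|f\|_{L_p}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $k>\mu(p-2)$. Let $\rho\in(0,1/(2k)]$ be chosen later, and take $\ell$ and $\eta$ from Proposition \ref{local}. Until $\rho$ is chosen, the constants $N$ do not depend on it. Put $\kappa=2d\ell$, so that $Q_1\subset C_1\subset C_\ell\subset Q_\kappa$, and set
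$$
N_*=(3\kappa/\rho)^{2m},\qquad U=|\cD u|,\qquad V=\max\{U,|f|/\eta\}.
$$

\emph{Step 1: rescaling.} We claim that, if $\gamma$ is small in terms of $\eta$, there is $\Lambda=N\rho^{-\mu}\ge1$ such that for all $X\in\Omega_\infty$ and $r,s>0$,
\begin{equation}\label{scaled}
(V^2)_{Q_{\kappa r}(X)}\le s^2\quad\Longrightarrow\quad
\int_{Q_r(X)\cap\{U>\Lambda s\}}U^2\le N\rho^ks^2|Q_r| .
\end{equation}
We may take $X=0$. Replacing $u$, $\lambda$, $R_0$ by $r^{-m}u(r^{2m}t,rx)$, $\lambda r^{2m}$, $R_0/r$, we may take $r=1$. This leaves $\lambda R_0^{2m}$ unchanged. Multiplying $u$ and $f$ by a constant, we may also take $s^2|Q_\kappa|=1$. Then \eqref{norm} holds in every orthogonal system of spatial coordinates.

It remains to verify \eqref{flat} when $\lambda<\rho^{-2m}$, in which case $R_0>3\kappa$. If $B_{2\kappa}(0)\subset\Omega$, use Assumption \ref{ass} (i) on $Q_\kappa$ and let $b=-2\ell$. Otherwise pick $y\in\partial\Omega\cap B_{2\kappa}(0)$, use Assumption \ref{ass} (ii) on $Q_{3\kappa}(0,y)\supset Q_\kappa$, and let $b=y\cdot e-3\kappa\gamma$. Here $b<0$ because $0\in\Omega$. In coordinates in which $e=e_1$, we have $\|A-\bar A\|_{(\ell)}^2\le N\gamma$ in both cases. Thus \eqref{flat} holds if $N\gamma\le\eta^2$ and $6\kappa\gamma<\eta$, and \eqref{scaled} follows from \eqref{tail}.

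\emph{Step 2: covering.} Fix $s>0$. For a.e.\ $X$ with $V(X)>s$, we have $X\in\Omega_\infty$, and the continuous function $r\mapsto(V^2)_{Q_r(X)}$ exceeds $s^2$ for small $r$. It tends to zero as $r\to\infty$, uniformly in $X$, because $V\in L_2$. Let $r(X)$ be the largest radius at which it equals $s^2$. By Vitali's lemma there are disjoint cylinders $Q^i=Q_{r_i}(X_i)$, $r_i=r(X_i)$, such that the $Q_{5r_i}(X_i)$ cover almost all of $\{V>s\}$. The choice of $r_i$ allows us to use \eqref{scaled} with $r=5r_i$. Moreover,
$$
s^2|Q^i|=\int_{Q^i}V^2\le\int_{Q^i\cap\{V>s/2\}}V^2+\frac{s^2}4|Q^i| .
$$
Since $\{U>\Lambda s\}\subset\{V>s\}$, we conclude that
$$
\int_{\{U>\Lambda s\}}U^2\le N\rho^k\sum_is^2|Q^i|\le N\rho^k\int_{\{V>s/2\}}V^2 .
$$
Multiply by $(p-2)s^{p-3}$ and integrate over $0<s<h$ to get
$$
\int U^2\min\{U/\Lambda,h\}^{p-2}\le N\rho^k\int V^2\min\{2V,h\}^{p-2}.
$$
The integral $I_h=\int U^2\min\{U,h\}^{p-2}$ is finite, and the last inequality implies
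$$
I_h\le N\rho^{k-\mu(p-2)}\big(I_h+\eta^{-p}\|f\|_{L_p}^p\big).
$$
Choose $\rho$ so that $N\rho^{k-\mu(p-2)}\le1/2$. This fixes $\eta$, $\gamma$, and $N_*$. We absorb $I_h$ and let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{par}]
Take $\gamma$ and $N_*$ from Proposition \ref{global} for the exponent $\max\{p,p'\}$. If $p=2$, Lemma \ref{L2} replaces that proposition, and no smallness is needed. Let $\lambda>0$ and $\lambda R_0^{2m}\ge N_*$.

\emph{Step 1: duality.} Consider also the backward equation
\begin{equation}\label{adj}
-v_t+\cD^*A^*\cD v=\cD^*h\quad\text{in }\Omega_\infty .
\end{equation}
Our assumptions are preserved by taking adjoints and reversing time, so Lemma \ref{L2} and Proposition \ref{global} apply to it. Let $q\in(1,\infty)$. Suppose that $u\in\bV_q(T)$ solves \eqref{eq} in $\Omega_T$ with $f\in L_q$, and that $v\in\bV_{q'}$ solves \eqref{adj} with $h\in L_{q'}$. If $T<\infty$, suppose also that $v$ and $h$ vanish for $t>T'$, where $T'<T$. Then
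\begin{equation}\label{dual}
\int_{\Omega_T}(\cD u,h)=\int_{\Omega_T}(f,\cD v).
\end{equation}
To see this, extend $u$ by zero for $t>T$, and mollify $u$ and $v$ in $t$ with a real even kernel. Test each equation with the mollification of the other solution. The terms with time derivatives agree, and \eqref{dual} follows by subtracting and passing to the limit.

By \eqref{dual} with $q=2$, the maps $f\mapsto\cD u$ and $h\mapsto\cD v$ given by Lemma \ref{L2} are adjoint in $L_2$. Hence both satisfy \eqref{Lp} with each of the exponents $p$ and $p'$. By Lemma \ref{zero}, applied for a.e.\ $t$, the corresponding solutions belong to $\bV_p$ or $\bV_{p'}$, respectively.

\emph{Step 2: solvability of \eqref{eq}.} Let $f\in L_p(\Omega_T)$. Extend it by zero and approximate it in $L_p$ by functions in $L_2\cap L_p$. By Step 1 the solutions converge in $\bV_p$. Restricting the limit to $\Omega_T$, we obtain a solution $u\in\bV_p(T)$ satisfying \eqref{Lp}. The equation shows that $u\in\mathring\cH^m_p(\Omega_T)$.

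For uniqueness, let $u\in\bV_p(T)$ solve \eqref{eq} with $f=0$, and let $h\in C_0^\infty(\Omega_T)$. The $L_2$ solution $v$ of \eqref{adj} lies in $\bV_{p'}$ and vanishes at all times beyond the support of $h$. So \eqref{dual} gives $\int_{\Omega_T}(\cD u,h)=0$, and $u=0$.

\emph{Step 3: general data and lower-order terms.} The interpolation inequality in $\bR^d$ gives
\begin{equation}\label{interp}
\sum_{|\alpha|\le m}\lambda^{\frac12-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{L_p}\le N\|\cD u\|_{L_p},\qquad u\in\bV_p(T).
\end{equation}
By the same inequality for $p'$ and the Hahn--Banach theorem, we can write
$$
\sum_{|\alpha|\le m}D^\alpha f_\alpha=\cD^*f,\qquad
\|f\|_{L_p}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}-\frac12}\|f_\alpha\|_{L_p}.
$$
With Step 2, this proves (i) and (ii) when there are no lower-order terms. It also proves (iii), since every $\lambda>0$ is allowed if $R_0=\infty$, and \eqref{est} is trivial for $\lambda=0$.

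In general, given $v\in\bV_p(T)$, let $u$ solve the equation without lower-order terms with the data
$$
f_\alpha-(-1)^m\sum_{|\beta|\le m,\ |\alpha|+|\beta|<2m}a_{\alpha\beta}D^\beta v .
$$
By the last two estimates, for $\lambda\ge1$ the map $v\mapsto u$ has Lipschitz constant at most $N_2K\lambda^{-1/(2m)}$ in $\bV_p(T)$. This is at most $1/2$ if
$$
\lambda\ge\lambda_0:=\max\{1,\ N_*R_0^{-2m},\ (2N_2K)^{2m}\}.
$$
The contraction principle and \eqref{interp} now yield (i) and (ii).

\emph{Step 4: the initial value problem.} Extend the $f_\alpha$ by zero for $t<0$, and let $\lambda_1=\lambda_0+1$. If $u$ is a solution as in (iv), the zero extension of $e^{-\lambda_1t}u$ belongs to $\mathring\cH^m_p(\Omega_T)$ and solves \eqref{main} with $\lambda_1$ and $e^{-\lambda_1t}f_\alpha$ in place of $\lambda$ and $f_\alpha$. Conversely, the solution of the latter problem vanishes for $t<0$ by uniqueness in $\Omega_0$, so it is of this form. Thus (iv) follows from (i) and (ii), with $u_t$ estimated from the equation.
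\end{proof}

\section{Elliptic systems}\label{sec6}

\begin{proof}[Proof of Theorem \ref{ellthm}]
Choose $\gamma$ and $\lambda_0$ in Theorem \ref{par} to suit both $p$ and $p'$. To get (i), fix a nonzero $\zeta\in C_0^\infty(\bR)$ and apply \eqref{est} to $\zeta(t/R)u(x)$ in $\Omega_\infty$. Divide by $R^{1/p}$ and let $R\to\infty$. The contribution of the time derivative tends to zero.

By (i), for $\lambda>\lambda_0$ the operator $\cL+(-1)^m\lambda:\mathring W^m_p(\Omega)\to W^{-m}_p(\Omega)$ is injective and has closed range. Its adjoint has the coefficients $(-1)^{|\alpha|+|\beta|}a_{\beta\alpha}^*$, so it is injective by (i) for $p'$. This proves (ii).

For (iii), let first $p\ge2$. Adding $(-1)^m(\lambda_0+1)u$ to both sides of the equation and using (i), we get
$$
\|u\|_{W^m_p(\Omega)}\le N'\sum_{|\alpha|\le m}\|f_\alpha\|_{L_p(\Omega)}+N'\|u\|_{L_p(\Omega)} .
$$
The Gagliardo--Nirenberg inequality gives $\|u\|_{L_p}\le\varepsilon\|Du\|_{L_p}+N(d,p,\varepsilon)\|u\|_{L_2}$. The hypothesis and H\"older's inequality give $\|u\|_{L_2}\le N'\sum_\alpha\|f_\alpha\|_{L_p}$. This proves the estimate, and so $\cL$ is injective. Since $|\Omega|<\infty$, the embedding $\mathring W^m_p(\Omega)\subset L_p(\Omega)$ is compact. By (ii) and the Fredholm alternative, $\cL$ is an isomorphism.

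In particular this is true for $p=2$, where no smallness is required. Hence $\cL^*$ also satisfies the hypothesis of (iii). If $p<2$, we apply the case already proved to $\cL^*$ and $p'$, and take adjoints.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, \emph{Duke Math. J.} 136 (2007), 285--320.

\bibitem{AKS} S. Armstrong, T. Kuusi, and C. Smart, Large-scale analyticity and unique continuation for periodic elliptic equations, arXiv:2005.01199.

\bibitem{Au} P. Auscher, On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\bR^n$ and related estimates, \emph{Mem. Amer. Math. Soc.} 186 (2007), no. 871.

\bibitem{AAM} P. Auscher, A. Axelsson, and A. McIntosh, Solvability of elliptic systems with square integrable boundary data, \emph{Ark. Mat.} 48 (2010), 253--287.

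\bibitem{BK} S. Blunck and P. C. Kunstmann, Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus, \emph{Rev. Mat. Iberoamericana} 19 (2003), 919--942.

\bibitem{BPW} S.-S. Byun, D. K. Palagachev, and L. Wang, Parabolic systems with measurable coefficients in Reifenberg domains, \emph{Int. Math. Res. Not.} 2013, 3053--3086.

\bibitem{BRW} S.-S. Byun, S. Ryu, and L. Wang, Gradient estimates for elliptic systems with measurable coefficients in nonsmooth domains, \emph{Manuscripta Math.} 133 (2010), 225--245.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with measurable coefficients in Reifenberg domains, \emph{Adv. Math.} 225 (2010), 2648--2673.

\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CKV} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, Smoothness of linear laminates, \emph{Arch. Rational Mech. Anal.} 96 (1986), 81--96.

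\bibitem{CKW} J. Choi, D. Kim, and K. Woo, Failure of zero extension in parabolic Sobolev spaces, arXiv:2606.22059.

\bibitem{Do} H. Dong, Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients, arXiv:2006.03966.

\bibitem{DK2} H. Dong and D. Kim, Parabolic and elliptic systems in divergence form with variably partially BMO coefficients, \emph{SIAM J. Math. Anal.} 43 (2011), 1075--1098.

\bibitem{DK} H. Dong and D. Kim, Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains, \emph{J. Funct. Anal.} 261 (2011), 3279--3327; arXiv:1102.1489.

\bibitem{DK18} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.

\bibitem{Kr07} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.

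\bibitem{Kr09} N. V. Krylov, Second-order elliptic equations with variably partially VMO coefficients, \emph{J. Funct. Anal.} 257 (2009), 1695--1712.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{MS} J. Moser and M. Struwe, On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus, \emph{Bol. Soc. Brasil. Mat.} 23 (1992), 1--20.

\bibitem{Ta} L. Tartar, \emph{The General Theory of Homogenization: A Personalized Introduction}, Springer, 2009.

\end{thebibliography}
\end{document}
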